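\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newproof{proof}{Proof}

\def\eps{\varepsilon}
\def\O{\mathcal{O}}
\def\blt{\blacktriangleleft}
\def\lbound{\mathrm{lbound}}
\def\ubound{\mathrm{ubound}}
\def\ext{\textup{\textsc{RepExt}(\textsf{UNIT INT})}}
\def\brep{\textup{\textsc{BoundRep}}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\begin{tabular}{rp{10cm}}
{\bf Problem:}&#1\\{\bf Input:}&#2\\{\bf Output:}&#3\end{tabular}}\end{center}}

\begin{document}

\begin{frontmatter}
\title{Extending Partial Representations of Unit Interval Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the bounded representation problem, we are given a graph with a permitted range of positions for
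each vertex, and we look for a unit interval representation respecting these ranges. Klav\'ik et
al.\ solved it in time $\O(n^2+nD(r))$ when the ordering of the components is prescribed, where $r$
is the number of bits of the bounds and $D(r)$ is the cost of dividing $r$-bit numbers. They obtained
the same bound for extending partial unit interval representations and asked for a faster algorithm.

We solve both problems deterministically in time $\O(n+m+r)$, which is linear in the size of the
input and includes all work with long numbers. With unit-cost arithmetic, the first problem takes
time $\O(n+m)$ for arbitrary real bounds. The main reason is that, once strict inequalities are
relaxed, one backward and one forward sweep solve the underlying difference constraints.

When the ordering of the $c$ components is not prescribed, we improve the running time from
$\O(c!\,(n^2+nD(r)))$ to $\O(n+m+r+c2^c)$, and we show that a subexponential dependence on $c$ would
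refute the Exponential Time Hypothesis.
\end{abstract}

\begin{keyword}
unit interval graph\sep partial representation extension\sep bounded representations\sep
difference constraints\sep linear-time algorithm
\end{keyword}
\end{frontmatter}

\section{Introduction}

Interval graphs, proper interval graphs and unit interval graphs are among the basic classes of
intersection graphs, and each of them can be recognized in linear time. A recognition algorithm is
free to output any representation. In the \emph{partial representation extension} problem, introduced
by Klav\'ik, Kratochv\'il and Vysko\v{c}il~\cite{kkv}, some intervals are already drawn and the others
have to be fitted around them. This harder problem still has linear-time algorithms for interval
graphs~\cite{br,kkosv} and for proper interval graphs~\cite{source}.

Unit interval graphs have been the exception. They coincide with proper interval
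graphs~\cite{roberts}, but extendibility of a unit representation depends on the distances between
the pre-drawn intervals, and not only on their order. Klav\'ik, Kratochv\'il, Otachi, Rutter, Saitoh,
Saumell and Vysko\v{c}il~\cite{source} expressed the problem by difference constraints and solved
these by repeatedly shifting intervals. Their algorithm runs in time $\O(n^2+nD(r))$, where $r$ is
the number of bits of the given positions and $D(r)$ is the cost of multiplying or dividing $r$-bit
numbers. Whether this can be improved is the first open problem of their paper.

Soulignac~\cite{soulignac} pointed out that these constraints form the \emph{synthetic graph} studied
for semiorders by Pirlot~\cite{pirlot} and Mitas~\cite{mitas}. He gave an $\O(n^2)$-time algorithm for
a given order of the endpoints, which applies to unit circular-arc graphs as well. To our knowledge,
no subquadratic bound has been stated for the problem. One follows, however, from recent progress on
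shortest paths with negative weights. Combining the reduction of~\cite{source} with the algorithm of
Hair et al.~\cite{hllz} gives a randomized algorithm with $\O(m)+n^{1+o(1)}$ operations, on numbers
which may have $\Theta(r)$ bits each.

A related problem is that of simultaneous unit interval representations. Rutter et al.~\cite{rssv}
solve its sunflower case in time $\O(nm)$. They complete a partial order of the vertices by a
right-to-left sweep followed by a second sweep. Our sweeps have a similar pattern, but they act on
positions and spend constant time per vertex.

In this paper, we show that partial unit interval representations can be extended in linear time,
even when every bit of the input is accounted for.

\subsection{Problems and Models in Consideration}

A \emph{unit interval representation} of a graph $G$, or just a \emph{representation}, assigns to each
vertex $v$ an interval $[\ell_v,\ell_v+1]$ so that distinct vertices $u,v$ are adjacent exactly when
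$|\ell_u-\ell_v|\le 1$. The graph has $n$ vertices, $m$ edges and $c$ components. The components cover
disjoint segments of the real line, so each representation orders them as $C_1\blt\cdots\blt C_c$.

\heading{Studied Problems.} We use the terminology of~\cite{source}.

\problembox{\ext}{A graph $G$ and a representation of an induced subgraph, whose intervals are called
\emph{pre-drawn}.}{Is there a representation of $G$ which keeps all pre-drawn intervals?}

\problembox{\brep}{A graph $G$ and bounds $\lbound(v)$ and $\ubound(v)$ for each vertex $v$, possibly
equal to $-\infty$ and $+\infty$, respectively.}{Is there a \emph{bounded representation} of $G$, that
is, one with $\lbound(v)\le\ell_v\le\ubound(v)$ for all $v$?}

\noindent The problem \brep\ is \textsf{NP}-complete~\cite{source}. In its version with a
\emph{prescribed ordering}, the ordering $\blt$ is a part of the input.

\heading{Models of Computation.} In the \emph{arithmetic model}, the bounds are real numbers, and each
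arithmetic operation or comparison takes constant time. In the \emph{word model}, the finite bounds
are fractions, not necessarily irreducible, written with $r$ bits in total. Only operations on words of
$\Theta(\log(n+r))$ bits take constant time. In this model, multiplication and division with remainder
of $t$-bit integers take time $\O(t)$ for $t=\O(r)$; see Sch\"onhage~\cite{schonhage} and
F\"urer~\cite[Sections 4 and 5]{furer}. So the bound of~\cite{source} reads $\O(n^2+nr)$.

In the word model, we output one number $\eps$ and describe each position as
\begin{equation}\label{eq:output}
\ell_v=b_v+k_v+\kappa_v\eps,
\end{equation}
where $b_v$ is zero or (a pointer to) an input bound, and $k_v,\kappa_v$ are integers of absolute value
$\O(n)$. Some such compression is necessary for linear time. If the ends of an $n$-vertex path are
pre-drawn at $2^{-t}$ and $2^{-t}+n-1$, where $t\ge\log n$, then all positions are forced, and listing
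them as fractions takes $\Omega(nr)$ bits.

\subsection{Contribution and Outline}

We present four results. All algorithms are deterministic and construct a representation when one
exists. The first result is the main one.

\begin{theorem}\label{thm:main}
\brep\ with a prescribed ordering $\blt$ can be solved in time $\O(n+m+r)$ in the word model, and in
time $\O(n+m)$ in the arithmetic model.
\end{theorem}

The algorithm first allows non-adjacent intervals to touch. We show that the left-most solution of
this relaxation is found by two sweeps. The unwanted contacts are then removed by one pass through an
acyclic digraph. Long numbers are compared only during a preprocessing, which replaces them by short
keys.

Second, we answer the question of Klav\'ik et al.~\cite[Problem~1]{source} with an optimal bound.

\begin{theorem}\label{thm:ext}
\ext\ can be solved in time $\O(n+m+r)$ in the word model. In the arithmetic model, it can be solved in
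time $\O(n+m)$ if the pre-drawn intervals are given sorted, and in time $\O(n+m+c\log c)$ otherwise.
For unsorted inputs, algebraic computation trees need depth $\Omega(c\log c)$ even when $n+m=\O(c)$.
\end{theorem}

Third, we consider the object computed by the shifting algorithm of~\cite{source}. Let $G$ be a
connected unit interval graph with one of its two orientations (see Section~\ref{sec:prelim}) and with
lower bounds, not all equal to $-\infty$. Let $\eps=1/K$ for a positive integer $K$. Consider the
representations in this orientation which satisfy the lower bounds and have all endpoints in
$\eps\mathbb Z$. The \emph{left-most $\eps$-grid representation} is the one which minimizes every
$\ell_v$. The theory of left-shifting in~\cite{source} applies for $K\ge n/2$, and we get linear time
in this whole range.

\begin{theorem}\label{thm:grid}
In the arithmetic model with rounding, the left-most $\frac1K$-grid representation can be found, or
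shown not to exist, in time $\O(n+m+n^2/K)$.
\end{theorem}

Finally, we drop the prescribed ordering. The bound of~\cite{source} for this case is
$\O(c!\,(n^2+nD(r)))$. Here we assume that a word can address a table of size $2^c$.

\begin{theorem}\label{thm:fpt}
\brep\ can be solved in time $\O(n+m+r+c2^c)$ in the word model. Unless the Exponential Time Hypothesis
fails, it cannot be solved in time $2^{o(c)}(n+r)^{\O(1)}$.
\end{theorem}

\section{Notation, Preliminaries and Structure}\label{sec:prelim}

Inequalities between vectors, and maxima of vectors, are taken coordinatewise.

\heading{Groups and Layouts.} A \emph{group} is a maximal set of vertices with the same closed
neighborhood. Two groups are \emph{adjacent} if they are equal or joined by edges. Vertices placed at
the same position always belong to the same group. We use the following standard facts.

\begin{lemma}[Roberts~\cite{roberts}, Deng et al.~\cite{deng}, Corneil et al.~\cite{corneil}]
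\label{lem:order}
The groups of a connected unit interval graph have an ordering $\Gamma_1,\Gamma_2,\dots$ with these
properties.
\begin{enumerate}
\item[(i)] If $\alpha\le\alpha'\le\beta'\le\beta$ and $\Gamma_\alpha,\Gamma_\beta$ are adjacent, then
$\Gamma_{\alpha'},\Gamma_{\beta'}$ are adjacent.
\item[(ii)] In every representation, the left endpoints appear group by group, in this ordering or in
its reversal.
\end{enumerate}
In time $\O(n+m)$, one can test whether a graph is a unit interval graph and find these orderings for
all its components.
\end{lemma}

We call this ordering and its reversal the \emph{orientations} of the component. A \emph{layout} of $G$
is an ordering of the components together with an orientation of each of them. It gives an ordering of
all groups of $G$, which again satisfies (i). A representation \emph{follows} the layout if its groups
appear in this ordering. Every representation follows some layout.

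\heading{Finite Lower Bounds.} We reject the input if $G$ is not a unit interval graph or if
$\lbound(v)>\ubound(v)$ for some $v$. Let $b$ be the least finite bound, or $0$ if there is none. We
replace each lower bound $-\infty$ by $b-2n$.

This does not change which layouts have a bounded representation. Indeed, take such a representation,
and let $X$ be the union of its intervals and of $\{b\}$. If a bounded gap of $X$ to the left of $b$ is
longer than one, we shorten it to length one by translating all intervals on its left. They move to the
right and stay to the left of $b$, so the bounds and the layout are preserved. There are at most $n$
gaps and $n$ intervals, so in the end $\ell_v\ge b-2n$ for all $v$.

\heading{Structure.} Section~\ref{sec:layout} solves the problem for a fixed layout and proves
Theorem~\ref{thm:grid}. Section~\ref{sec:prescribed} shows how to choose the orientations and how to
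deal with long numbers, which gives Theorem~\ref{thm:main}. Theorems~\ref{thm:ext} and~\ref{thm:fpt}
are derived in Sections~\ref{sec:ext} and~\ref{sec:fpt}.

\section{Bounded Representations with a Fixed Layout}\label{sec:layout}

In this section, we fix a layout $\Gamma_1,\dots,\Gamma_{N/2}$ of a possibly disconnected graph $G$. So
$N$ is twice the number of groups, and $N\le 2n$.

\subsection{The System of Constraints}

Each group $\Gamma_\alpha$ gets two variables $x_{2\alpha-1}$ and $x_{2\alpha}$, which stand for its
first and its last left endpoint. Their bounds are
$$L_{2\alpha-1}=\min_{v\in\Gamma_\alpha}\lbound(v),\qquad L_{2\alpha}=\max_{v\in\Gamma_\alpha}\lbound(v),$$
$$U_{2\alpha-1}=\min_{v\in\Gamma_\alpha}\ubound(v),\qquad U_{2\alpha}=\max_{v\in\Gamma_\alpha}\ubound(v).$$
Two indices in $\{1,\dots,N\}$ are \emph{adjacent} if their groups are. Let $h(j)\le j$ be the least
index adjacent to $j$. Let $g(i)$ be the least index greater than $i$ and non-adjacent to $i$, if there
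is one. Both functions are computed in time $\O(n+m)$. By property (i), indices $i\le j$ are adjacent
if and only if $h(j)\le i$, and
\begin{equation}\label{eq:mono}
h(1)\le h(2)\le\cdots\le h(N),\qquad\qquad h(g(i))>i\quad\text{whenever $g(i)$ is defined.}
\end{equation}

We define a weighted digraph $S$ on $\{1,\dots,N\}$, with parallel arcs allowed. It is a variant of
Pirlot's synthetic graph~\cite{pirlot,soulignac}, and we keep the established names of its arcs:
\begin{itemize}
\item the \emph{steps} $(i,i+1)$ of weight $0$,
\item the \emph{noses} $(i,g(i))$ of weight $1$, and
\item the \emph{hollows} $(j,h(j))$ of weight $-1$, for $h(j)<j$.
\end{itemize}
The \emph{slack} of an arc $(i,j)$ of weight $w$ in a vector $x\in\mathbb R^N$ is $x_j-x_i-w$. We call
$x$ a \emph{weak solution} if all slacks are non-negative. It is a \emph{solution} if, moreover, all
noses have positive slack. Weak solutions are closed under translations, maxima and convex
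combinations.

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item[(a)] Given a bounded representation following the layout, let $x_{2\alpha-1}$ and $x_{2\alpha}$ be
the least and the greatest left endpoint in $\Gamma_\alpha$. Then $x$ is a solution with $L\le x\le U$.
\item[(b)] Given a solution $x$ with $L\le x\le U$, the positions
\begin{equation}\label{eq:place}
\ell_v=\max\{x_{2\alpha-1},\lbound(v)\},\qquad v\in\Gamma_\alpha,
\end{equation}
form a bounded representation which follows the layout and is contained in $[x_1,x_N+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the vector $x$ is non-decreasing, hollows join adjacent groups, and noses join non-adjacent
ones. The inequalities $L\le x\le U$ follow by taking minima and maxima over each group.

For (b), let $v\in\Gamma_\alpha$. Since $\lbound(v)\le L_{2\alpha}\le x_{2\alpha}$, we have
$\ell_v\in[x_{2\alpha-1},x_{2\alpha}]$. Since $x_{2\alpha-1}\le U_{2\alpha-1}\le\ubound(v)$, the bounds
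of $v$ hold. If $i\le j$ are adjacent, then $x_j-x_i\le x_j-x_{h(j)}\le1$. Otherwise $g(i)\le j$ and
$x_j-x_i\ge x_{g(i)}-x_i>1$. Now let $u\in\Gamma_\beta$ with $\alpha\le\beta$. If the two groups are
adjacent, then $|\ell_u-\ell_v|\le x_{2\beta}-x_{2\alpha-1}\le1$. If not, then
$\ell_u-\ell_v\ge x_{2\beta-1}-x_{2\alpha}>1$. So we get a representation of $G$, and it follows the
layout because $x$ is non-decreasing.\qed
\end{proof}

\subsection{Two Sweeps}

We compute a vector $\lambda=\lambda(L)$ with $\O(N)$ operations as follows.
\begin{enumerate}
\item \emph{The backward sweep.} Put $\mu:=L$. For $j=N,\dots,1$, if $h(j)<j$, put
$\mu_{h(j)}:=\max\{\mu_{h(j)},\mu_j-1\}$.
\item \emph{The forward sweep.} For $j=1,\dots,N$, put
\begin{equation}\label{eq:forward}
\lambda_j:=\max\bigl(\{\mu_j,\lambda_{j-1}\}\cup\{\lambda_i+1: g(i)=j\}\bigr),
\end{equation}
where $\lambda_{j-1}$ is omitted for $j=1$.
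\end{enumerate}
One would expect that the forward sweep violates some hollows, so that both sweeps have to be
repeated. The key observation is that this never happens.

\begin{lemma}\label{lem:sweeps}
The vector $\lambda(L)$ is the least weak solution $x$ with $x\ge L$. Each of its coordinates has the
form $L_i+k$ for some index $i$ and some integer $k$ with $|k|<N$.
\end{lemma}

\begin{proof}
Clearly $\lambda\ge\mu\ge L$. A value is raised only as much as some arc requires. So, by induction on
the assignments, every weak solution $x\ge L$ satisfies $x\ge\mu$ and $x\ge\lambda$. Each $\lambda_j$
arises from some $L_i$ along fewer than $N$ hollows, followed by fewer than $N$ steps and noses, which
gives the stated form.

By~(\ref{eq:forward}), steps and noses have non-negative slack in $\lambda$. In particular, $\lambda$
is non-decreasing. For the hollows, we prove $\lambda_j-1\le\lambda_{h(j)}$ for all $j$ by induction.
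We distinguish which term attains the maximum in~(\ref{eq:forward}).
\begin{itemize}
\item Let $\lambda_j=\mu_j$. The value $\mu_j$ does not change after the backward sweep reaches $j$.
Hence $\mu_j-1\le\mu_{h(j)}\le\lambda_{h(j)}$.
\item Let $\lambda_j=\lambda_{j-1}$. By the induction hypothesis and~(\ref{eq:mono}), we get
$\lambda_{j-1}-1\le\lambda_{h(j-1)}\le\lambda_{h(j)}$.
\item Let $\lambda_j=\lambda_i+1$ with $g(i)=j$. Then $i<h(j)$ by~(\ref{eq:mono}), and so
$\lambda_j-1=\lambda_i\le\lambda_{h(j)}$.
\end{itemize}
Thus $\lambda$ is a weak solution.\qed
\end{proof}

\subsection{Separating Touching Intervals}

The inequality $\lambda\le U$ is not sufficient for a bounded representation. For example, it holds for
the path on five vertices with its ends pre-drawn at $0$ and $2$, but there the middle interval touches
both ends. To remove such contacts, we use longest paths in an acyclic part of $S$, as is done for
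representations without bounds in~\cite{mitas,soulignac}.

\begin{lemma}\label{lem:acyclic}
For every weak solution, the arcs of slack zero form an acyclic digraph.
\end{lemma}

\begin{proof}
A cycle of such arcs has weight zero. Suppose that $S$ has a non-empty closed walk of weight zero, and
take one with the fewest noses. It has equally many noses and hollows, and it cannot consist of steps
only. So, read cyclically, it contains a nose $(i,g(i))$, followed by zero or more steps, followed by a
hollow $(j,h(j))$. By~(\ref{eq:mono}), we have $h(j)\ge h(g(i))>i$. We replace this part by the
$h(j)-i\ge1$ steps from $i$ to $h(j)$. The result is a non-empty closed walk of weight zero with fewer
noses, a contradiction.\qed
\end{proof}

Let $T$ be the digraph of the arcs of slack zero in $\lambda=\lambda(L)$. Let $\kappa_j$ be the maximum
number of noses on a directed path of $T$ ending in $j$, so $0\le\kappa_j<N$. We compute all these
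numbers in time $\O(N)$ along a topological ordering of $T$.

\begin{proposition}\label{prop:layout}
A solution $x$ with $L\le x\le U$ exists if and only if every index $j$ satisfies
\begin{equation}\label{eq:test}
\lambda_j<U_j,\qquad\text{or}\qquad\lambda_j=U_j\ \text{ and }\ \kappa_j=0.
\end{equation}
In this case, let $\delta>0$ be at most every positive slack in $\lambda$ and every positive difference
$U_j-\lambda_j$, and let $\eps=\delta/N$. Then $\lambda+\eps\kappa$ is such a solution.
\end{proposition}

\begin{proof}
Let $x$ be a solution with $L\le x\le U$. By Lemma~\ref{lem:sweeps}, we have $x-\lambda\ge0$. For an
arc $(i,j)$ of $T$, the difference $(x_j-\lambda_j)-(x_i-\lambda_i)$ is the slack of this arc in $x$.
So $x-\lambda$ does not decrease along the paths of $T$, and it increases along their noses. Therefore
$\lambda_j\le x_j\le U_j$, and the first inequality is strict when $\kappa_j>0$. This
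gives~(\ref{eq:test}).

Conversely, assume~(\ref{eq:test}) and put $x=\lambda+\eps\kappa$. Then
$0\le x_j-\lambda_j<\delta$ for all $j$. Hence $L\le x\le U$, and the arcs outside $T$ keep a positive
slack. An arc $(i,j)$ of $T$ has slack $(\kappa_j-\kappa_i)\eps$ in $x$. Since $T$ is acyclic,
$\kappa_j\ge\kappa_i$, and $\kappa_j\ge\kappa_i+1$ for a nose. So $x$ is a solution.\qed
\end{proof}

Together with Lemma~\ref{lem:system}, this solves the problem for a fixed layout with $\O(n)$
operations, once $g$ and $h$ are known.

\subsection{Left-most Representations in a Given Grid}

This subsection is not needed for the other theorems. When $\eps$ is given by the input, it may be too
large for Proposition~\ref{prop:layout}. We run the Bellman--Ford algorithm instead. We combine a
potential in the sense of Johnson~\cite{johnson} with Yen's idea~\cite{yen} of scanning along an
acyclic subgraph, and show that few rounds suffice.

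\begin{proof}[Theorem~\ref{thm:grid}]
Let $\eps=1/K$. There are no upper bounds, and the lower bounds $b-2n$ added in
Section~\ref{sec:prelim} hold automatically since $G$ is connected. We round all lower bounds up to
$\eps\mathbb Z$. Let $w_\eps$ be the weights of $S$ with the weight of each nose raised to $1+\eps$. An
\emph{$\eps$-solution} is a vector whose slacks with respect to $w_\eps$ are non-negative.
Lemma~\ref{lem:system}(a) turns every $\eps$-grid representation under consideration into an
$\eps$-solution $x\ge L$.

Suppose that an $\eps$-solution exists. Then no cycle has positive weight $w_\eps$, and the least
$\eps$-solution above $L$ is given by
$$x^*_j=\max\{L_i+w_\eps(P): 1\le i\le N,\ P\text{ is a possibly trivial path from $i$ to $j$ in $S$}\}.$$
It lies in the grid, so~(\ref{eq:place}) turns it into an $\eps$-grid representation. This one is
left-most, because any other places $v\in\Gamma_\alpha$ at a position which is at least $\lbound(v)$
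and at least $x_{2\alpha-1}\ge x^*_{2\alpha-1}$.

To find $x^*$, we compute the integer vector $\lambda=\lambda(\lfloor L\rfloor)$ and the acyclic digraph
$T$ of its arcs of slack zero. We have $L_i<\lambda_i+1$, and $\lambda\le x^*$ by
Lemma~\ref{lem:sweeps}. Let a path $P$ from $i$ to $j$ attain $x^*_j$, and let $\sigma$ be the sum of
its slacks in $\lambda$, for the original weights. Then
$$\lambda_j\le x^*_j=L_i+w_\eps(P)<(\lambda_i+1)+(\lambda_j-\lambda_i-\sigma)+N\eps,$$
so $\sigma<1+N\eps$. The slacks are integers, and thus $P$ has at most $\lceil N\eps\rceil$ arcs
outside $T$.

We start with $x:=L$. In one round, we scan the indices $i$ in a topological ordering of $T$, and we
\emph{relax} every arc $e=(i,j)$ of $S$ by putting $x_j:=\max\{x_j,x_i+w_\eps(e)\}$. This preserves
$x\le x^*$. A single round relaxes, in the correct order, the arcs of any path of $T$ and one further
arc leaving its end. So $\lceil N\eps\rceil+1$ rounds relax all arcs of $P$ in their order, and after
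them $x=x^*$.

Consequently, if $x$ is not an $\eps$-solution after this many rounds, then there is none, and the
required representation does not exist. Each round takes time $\O(N)$.\qed
\end{proof}

\section{Bounded Representations with Prescribed Ordering}\label{sec:prescribed}

A prescribed ordering still leaves up to $2^c$ layouts. As in~\cite{source}, we choose the orientations
greedily from left to right. We do so from three numbers per orientation, which will also be useful in
Section~\ref{sec:fpt}.

\subsection{The Space Needed by a Component}

An orientation of a component $C$ is \emph{feasible} if $C$ alone has a bounded representation
following it. This is tested by Proposition~\ref{prop:layout}. For a feasible orientation, we take the
system of Section~\ref{sec:layout} for the graph $C$. We compute $\lambda=\lambda(L)$ and
$\eta=\lambda(0,\dots,0)$, and we put
$$\rho=\lambda_N+1,\qquad\omega=\eta_N+1,\qquad d=\min_j\,(U_j-\eta_j).$$
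Informally, these are the earliest end, the least width and the latest start of $C$.

\begin{lemma}\label{lem:window}
Let $s,t\in\mathbb R$. The component $C$ has a bounded representation following this orientation inside
the open segment $(s,t)$ if and only if $s<d$ and $\max\{\rho,s+\omega\}<t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:system}, such a representation exists if and only if there is a solution $x$ with
\begin{equation}\label{eq:window}
L\le x\le U,\qquad s<x_1,\qquad x_N+1<t.
\end{equation}
Let $x$ be one. Translating it by $-x_1$ gives a non-negative weak solution, so
$x_j\ge x_1+\eta_j>s+\eta_j$ for all $j$ by Lemma~\ref{lem:sweeps}. This implies $s<d$ and
$s+\omega<t$. From $x\ge\lambda$, we get $\rho<t$.

Conversely, choose $z$ with $s<z<d$ and $z+\omega<t$, and put $y_j=\max\{\lambda_j,z+\eta_j\}$. By
feasibility, there is a solution $x'$ with $L\le x'\le U$, and in particular $\lambda\le U$. Hence $y$
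is a weak solution satisfying~(\ref{eq:window}). For $0<\theta<1$, the vector $(1-\theta)y+\theta x'$
is a solution between $L$ and $U$. For small $\theta$, it also satisfies the two strict inequalities
of~(\ref{eq:window}).\qed
\end{proof}

For $s\in\mathbb R\cup\{+\infty\}$, let $F_C(s)$ be the minimum of $\max\{\rho,s+\omega\}$ over the
feasible orientations of $C$ with $s<d$, or $+\infty$ if there is no such orientation. The function
$F_C$ is non-decreasing and right-continuous, and it is evaluated with $\O(1)$ operations. By
Lemma~\ref{lem:window}, the component $C$ has a bounded representation inside $(s,t)$ exactly when
$F_C(s)<t$. For an ordering $C_1\blt\cdots\blt C_c$, we define
\begin{equation}\label{eq:greedy}
E_0=\min_v\lbound(v)-1,\qquad E_i=F_{C_i}(E_{i-1})\quad\text{for }i=1,\dots,c.
\end{equation}

\begin{lemma}\label{lem:greedy}
A bounded representation with the ordering $\blt$ exists if and only if $E_c<+\infty$. In this case,
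there is one in which each $C_i$ follows any chosen orientation attaining $F_{C_i}(E_{i-1})$.
\end{lemma}

\begin{proof}
We show by induction on $i\ge1$ that, for real $t$, the components $C_1\blt\cdots\blt C_i$ have a
bounded representation inside $(-\infty,t)$ if and only if $E_i<t$. Every bounded representation lies
to the right of $E_0$, so this holds for $i=1$. For $i>1$, such a representation exists if and only if,
for some real $s$, the first $i-1$ components fit inside $(-\infty,s)$ and $C_i$ fits inside $(s,t)$.
This means that $F_{C_i}(s)<t$ for some $s>E_{i-1}$. As $F_{C_i}$ is non-decreasing and
right-continuous, it is equivalent to $F_{C_i}(E_{i-1})<t$.

For the second claim, we allow only the chosen orientation of each component. The values $E_i$ do not
change, and the same induction applies.\qed
\end{proof}

\subsection{Comparing Long Numbers}

A single long bound may take part in $\Omega(n)$ comparisons, and converting all bounds to a common
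denominator may produce $\Omega(nr)$ bits. We avoid both by a radix sort which expands each fraction
only as far as necessary.

\begin{lemma}\label{lem:compare}
Let $b_1,b_2,\dots$ be fractions with $r$ bits in total, and let $M=\O(n)$ be a positive integer. After
a preprocessing in time $\O(r)$ in the word model, we can compare $b_i+k$ with $b_j+k'$ in time $\O(1)$,
for any $i,j$ and any integers $k,k'\in[-M,M]$.
\end{lemma}

\begin{proof}
Let $b_i$ have $r_i$ bits. One division gives $b_i=z_i+\varphi_i$, where $z_i$ is an integer and
$\varphi_i=p_i/q_i$ with $0\le p_i<q_i<2^{r_i}$. The required comparison is the lexicographic comparison
of $(z_i+k,\varphi_i)$ and $(z_j+k',\varphi_j)$.

\emph{Integer parts.} We split the numbers $z_i$ by sign and length, and we sort each class by radix
sort. Then we compute the differences of consecutive numbers and lower each difference exceeding $2M+1$
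to $2M+1$. This takes time $\O(r)$, since each number is used in at most two subtractions. The prefix
sums of the new differences are numbers $z'_i$ of $\O(1)$ words. If $|z_i-z_j|\le2M$, then
$z'_i-z'_j=z_i-z_j$. Otherwise, these two differences have the same sign, and both exceed $2M$ in
absolute value. So $z'_i$ can replace $z_i$ in all comparisons.

\emph{Fractional parts.} It remains to sort the numbers $\varphi_i$, detecting ties, and to replace them
by their ranks. A \emph{bucket of depth $t$} is a list of fractions with the same value
$\lfloor2^t\varphi_i\rfloor$. Initially, all fractions are in one bucket of depth $0$. A member
$\varphi_i$ of a bucket of depth $t$ is \emph{exhausted} if $t\ge2r_i$. Two exhausted members of one
bucket are equal, because
$$|\varphi_i-\varphi_j|<2^{-t}\le2^{-r_i-r_j}<\frac1{q_iq_j}.$$
To process a bucket, we first remove all its exhausted members but one, and we record the removed ones
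as copies of the remaining one. If the bucket now has a single member, we output it with its copies.
Otherwise, we read the next binary digit of each member and split the bucket accordingly. We process
the non-empty parts recursively, starting with the digit $0$. Equal fractions are never separated, so
this outputs the classes of equal fractions in increasing order.

Whenever digits are read, the bucket has at least two members, and at most one of them is exhausted.
So at least half of all digits are read from fractions which are not exhausted at that moment. At most
$2r_i$ such digits are read from $\varphi_i$. Hence at most $4r$ digits are read in total, and handling
the buckets takes time $\O(r)$.

We produce the digits of $\varphi_i$ on demand, in blocks of length $r_i$. If $p$ is the current
remainder, initially $p_i$, then dividing $2^{r_i}p$ by $q_i$ gives the next block and the next
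remainder in time $\O(r_i)$. So $t_i$ digits cost $\O(r_i+t_i)$, and these costs sum to $\O(r)$.\qed
\end{proof}

With any other division routine, of cost $D(t)$ with $D(t)/t$ non-decreasing, the same proof gives the
preprocessing time $\O(D(r))$. So in the notation of~\cite{source}, Theorem~\ref{thm:main} replaces
$\O(n^2+nD(r))$ by $\O(n+m+D(r))$.

\subsection{The Linear-Time Algorithm}

We now have all the ingredients of the main theorem.

\begin{proof}[Theorem~\ref{thm:main}]
The algorithm has four steps.
\begin{enumerate}
\item Find the groups and the orientations by Lemma~\ref{lem:order}, and make the lower bounds finite.
\item For both orientations of each component, test feasibility and compute $\rho$, $\omega$ and $d$.
\item Evaluate~(\ref{eq:greedy}). If $E_c=+\infty$, reject. Otherwise, take the layout given by
Lemma~\ref{lem:greedy}.
\item Apply Proposition~\ref{prop:layout} to this layout of the entire graph, and
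output~(\ref{eq:place}).
\end{enumerate}
It is correct by Lemmas~\ref{lem:system} and~\ref{lem:greedy} and Proposition~\ref{prop:layout}. In the
arithmetic model, it runs in time $\O(n+m)$.

In the word model, we store each finite position computed before the choice of $\delta$ as a pair
$(b,k)$ standing for $b+k$, where $b$ is zero or an input bound and $k$ is an integer. We always have
$|k|=\O(n)$. This follows from Lemma~\ref{lem:sweeps}, and for the values $E_i$ also from the fact that
the integer $\omega$ is at most twice the size of its component. We only add integers to these pairs
and compare them. By Lemma~\ref{lem:compare}, each such operation takes constant time after a
preprocessing in time $\O(r)$.

Let $R$ be the maximum number of bits of a finite input bound, or $0$ if there is none. Two distinct
numbers of the form $b+k$ differ by at least $4^{-R}$, so we can take $\delta=4^{-R}$. For the same
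reason, the maximum in~(\ref{eq:place}) equals $\lbound(v)$ if $\lambda_{2\alpha-1}<\lbound(v)$, and it
equals $\lambda_{2\alpha-1}+\kappa_{2\alpha-1}\eps$ otherwise. Thus we obtain the
output~(\ref{eq:output}) in total time $\O(n+m+r)$.\qed
\end{proof}

\section{Extending Unit Interval Representations}\label{sec:ext}

The upper bounds of Theorem~\ref{thm:ext} follow by the reduction of~\cite{source}. For the lower
bound, we use the theorem of Ben-Or~\cite{benor}: an algebraic computation tree accepting a subset of
$\mathbb R^c$ with $W$ connected components has depth $\Omega(\log W)-\O(c)$.

\begin{proof}[Theorem~\ref{thm:ext}]
We set both bounds of each pre-drawn vertex to its position, and we leave the other vertices
unbounded. From each component containing a pre-drawn vertex, we pick one. The positions of the picked
vertices determine the ordering of these components in every extension. The remaining components can
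always be translated far to the right, so we append them in any order. Then we apply
Theorem~\ref{thm:main}. In the arithmetic model, sorting the picked vertices takes time $\O(c\log c)$,
unless their order is given. In the word model, the proof of Lemma~\ref{lem:compare} gives the ranks of
their integer and fractional parts, and two passes of bucket sort finish the job in time $\O(n+r)$.

For the lower bound, let $G$ consist of $c$ paths on four vertices. For $z\in\mathbb R^c$, we pre-draw
the two inner vertices of the $i$th path at $z_i$ and $z_i+\frac12$. Let
$\Delta(z)=\min_{i\ne j}|z_i-z_j|$. This is a valid partial representation whenever $\Delta(z)\ge2$. If
$\Delta(z)\ge3$, we extend it by placing the ends of the $i$th path at $z_i-\frac23$ and $z_i+\frac76$.
If $\Delta(z)=2$, it is not extendible. Indeed, one end of the $i$th path has to start in
$(z_i+1,z_i+\frac32]$, so it covers the point $z_i+2$, and for some $i$ this point belongs to another
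path.

A correct tree therefore accepts the $c!$ permutations of $(3,6,\dots,3c)$ and rejects all $z$ with
$\Delta(z)=2$. A connected set containing two of these permutations contains a point with $\Delta=0$,
and so it also contains a point with $\Delta=2$. Hence the accepted set has at least $c!$ components,
and the depth is $\Omega(c\log c)$.\qed
\end{proof}

\section{Bounded Representations without Prescribed Ordering}\label{sec:fpt}

The functions $F_C$ turn \brep\ into a sequencing problem, which we solve by the dynamic programming of
Held and Karp~\cite{heldkarp}. For the lower bound, we need a reduction which creates only linearly many
components. We pack paths between isolated vertices as in~\cite{source}, and we encode the formula by
capacities as in the hardness proof for graph balancing~\cite{eks}.

\begin{lemma}\label{lem:reduction}
There is a polynomial-time reduction from \textup{3-SAT} to \brep\ in which the number of components is
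linear in the number of clauses.
\end{lemma}

\begin{proof}
We replace the occurrences of each variable by new variables, tied together by a cycle of implications.
Now each variable occurs twice with one sign and once with the other. We number all occurrences
$1,\dots,M$, where $M$ is linear in the original number of clauses. For each variable, its two
occurrences $o$ of the same sign get weight $w_o=1$, and the third one gets weight $w_o=2$.

Each occurrence has two \emph{owners}, its variable and its clause. Each owner $Z$ has a capacity
$\mathrm{cap}(Z)\le5$. It is $2$ for a variable, and it is the total weight of its occurrences minus one
for a clause. We want to assign each occurrence to one of its owners, so that the weight assigned to
each owner is at most its capacity. This says exactly that every clause leaves some occurrence to its
variable, and that no variable receives both signs. So such an assignment exists if and only if the
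formula is satisfiable.

\emph{The construction.} Let $A_o=7(M+o)$. We list the $2M$ pairs $(Z,o)$, where $Z$ is an owner of $o$,
so that the pairs of each owner are consecutive. We create isolated vertices $u_0,\dots,u_{2M}$, and we
fix $u_0$ at $y_0=0$. Let $(Z,o)$ be the $i$th pair.
\begin{itemize}
\item If it is not the last pair of $Z$, we put $y_i=y_{i-1}+1+A_o$ and require
$y_i\le\ell_{u_i}\le y_i+6$.
\item Otherwise, we put $y_i=y_{i-1}+1+A_o+\mathrm{cap}(Z)+\frac12$ and fix $u_i$ at $y_i$.
\end{itemize}
The bounds force these intervals to appear in the order $u_0,\dots,u_{2M}$. The \emph{gap} $(Z,o)$ is
the open segment between the intervals of $u_{i-1}$ and $u_i$. Its length is at most $A_o+6$. The gaps
of $Z$ have total length $\sum_oA_o+\mathrm{cap}(Z)+\frac12$, where $o$ runs over the occurrences owned
by $Z$.

A \emph{path of size $A$} is the path on $2A-1$ vertices. It fits into an open segment if and only if
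the segment is longer than $A$. Indeed, it has $A$ independent vertices, and we can place its
consecutive vertices at any common distance slightly above $\frac12$. For each $o$, we add two paths of
sizes $A_o$ and $A_o+w_o$, with the bounds $0$ and $y_{2M}$ on all their vertices. In total, there are
$4M+1$ components and $\O(M^2)$ vertices.

\emph{Correctness.} In a bounded representation, each path lies in a gap. Since $A_M+6<2A_1$, each gap
contains at most one path. Since $A_{o'}+6<A_o$ for $o'<o$, the paths of $o$ lie in gaps of occurrences
$o'\ge o$. By downward induction on $o$, the two paths of $o$ occupy the two gaps of $o$. We assign $o$
to the owner whose gap contains the longer path. The weight assigned to $Z$ is an integer smaller than
$\mathrm{cap}(Z)+\frac12$, so the capacities are respected.

Conversely, take an assignment respecting the capacities. We give the gap $(Z,o)$ the length $A_o+w_o$
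if $o$ is assigned to $Z$, and $A_o$ otherwise. At least $\frac12$ of the total length of the gaps of
$Z$ is left, and we distribute it equally among them. Then each $u_i$ satisfies its bounds, and all
paths fit.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:fpt}]
We perform the first two steps of the algorithm of Theorem~\ref{thm:main}. For the sets $X$ of
components, we compute
$$E(\emptyset)=E_0,\qquad E(X)=\min_{C\in X}F_C\bigl(E(X\setminus\{C\})\bigr).$$
The functions $F_C$ are non-decreasing. So, by induction, $E(X)$ is the least final value
of~(\ref{eq:greedy}) over all orderings of $X$. By Lemma~\ref{lem:greedy}, a bounded representation
exists if and only if this value is finite for the set of all components. In that case, we trace back
an ordering and apply Theorem~\ref{thm:main}. All finite values again have the form $b+k$ with
$|k|=\O(n)$, so by Lemma~\ref{lem:compare} the table is filled in time $\O(c2^c)$.

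Under the Exponential Time Hypothesis, 3-SAT cannot be solved in time subexponential in the number of
clauses~\cite{ipz}. So the lower bound follows from Lemma~\ref{lem:reduction}.\qed
\end{proof}

\section{Conclusions}

\heading{Dependence on the Edges.} Our algorithms read the edges only to find the groups, their ordering
and the functions $g$ and $h$. If the graph is given by the sorted endpoints of a proper interval
representation, these are found in time $\O(n)$, and the term $m$ disappears from all running times.

\heading{Open Problems.} Theorem~\ref{thm:grid} is linear only for grids with $K=\Omega(n)$. Coarser
grids are not needed for \brep\ or \ext, but they appear in the minimal representations of
Pirlot~\cite{pirlot}. Soulignac~\cite{soulignac} showed that the linear-time algorithm of
Mitas~\cite{mitas} does not always find a minimal representation, and his correction is quadratic.

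\begin{problem}
Can the left-most $\frac1K$-grid representation be computed in linear time for every $K$?
\end{problem}

Theorem~\ref{thm:fpt} determines the dependence on $c$ only up to the base of the exponential.

\begin{problem}
Can \brep\ be solved in time $\gamma^c(n+r)^{\O(1)}$ for some constant $\gamma<2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{kkv}
P.~Klav\'ik, J.~Kratochv\'il, T.~Vysko\v{c}il, Extending partial representations of interval graphs, in:
TAMC 2011, LNCS 6648, 2011, pp. 276--285.

\bibitem{br}
T.~Bl\"asius, I.~Rutter, Simultaneous PQ-ordering with applications to constrained embedding problems,
in: SODA 2013, pp. 1030--1043.

\bibitem{kkosv}
P.~Klav\'ik, J.~Kratochv\'il, Y.~Otachi, T.~Saitoh, T.~Vysko\v{c}il, Extending partial representations
of interval graphs, Algorithmica 78 (2017) 945--967.

\bibitem{source}
P.~Klav\'ik, J.~Kratochv\'il, Y.~Otachi, I.~Rutter, T.~Saitoh, M.~Saumell, T.~Vysko\v{c}il, Extending
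partial representations of proper and unit interval graphs, Algorithmica 77 (2017) 1071--1104.
arXiv:1207.6960.

\bibitem{roberts}
F.~S. Roberts, Indifference graphs, in: Proof Techniques in Graph Theory, Academic Press, 1969,
pp. 139--146.

\bibitem{soulignac}
F.~J. Soulignac, Bounded, minimal, and short representations of unit interval and unit circular-arc
graphs, Chapters I and II, J. Graph Algorithms Appl. 21~(4) (2017) 455--489 and 491--525.
arXiv:1408.3443.

\bibitem{pirlot}
M.~Pirlot, Minimal representation of a semiorder, Theory and Decision 28 (1990) 109--141.

\bibitem{mitas}
J.~Mitas, Minimal representation of semiorders with intervals of same length, in: Orders, Algorithms,
and Applications, LNCS 831, 1994, pp. 162--175.

\bibitem{hllz}
I.~M. Hair, G.~Z. Li, J.~Li, J.~Zhang, Bellman-Ford in almost-linear time, arXiv:2607.19346, 2026.

\bibitem{rssv}
I.~Rutter, D.~Strash, P.~Stumpf, M.~Vollmer, Simultaneous representation of proper and unit interval
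graphs, in: ESA 2019. arXiv:1908.08882.

\bibitem{schonhage}
A.~Sch\"onhage, Storage modification machines, SIAM J. Comput. 9~(3) (1980) 490--508.

\bibitem{furer}
M.~F\"urer, How fast can we multiply large integers on an actual computer?, in: LATIN 2014.
arXiv:1402.1811.

\bibitem{deng}
X.~Deng, P.~Hell, J.~Huang, Linear-time representation algorithms for proper circular-arc graphs and
proper interval graphs, SIAM J. Comput. 25~(2) (1996) 390--403.

\bibitem{corneil}
D.~G. Corneil, H.~Kim, S.~Natarajan, S.~Olariu, A.~P. Sprague, Simple linear time recognition of unit
interval graphs, Inform. Process. Lett. 55~(2) (1995) 99--104.

\bibitem{johnson}
D.~B. Johnson, Efficient algorithms for shortest paths in sparse networks, J. ACM 24~(1) (1977) 1--13.

\bibitem{yen}
J.~Y. Yen, An algorithm for finding shortest routes from all source nodes to a given destination in
general networks, Quart. Appl. Math. 27 (1970) 526--530.

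\bibitem{benor}
M.~Ben-Or, Lower bounds for algebraic computation trees, in: STOC 1983, pp. 80--86.

\bibitem{heldkarp}
M.~Held, R.~M. Karp, A dynamic programming approach to sequencing problems, J. SIAM 10~(1) (1962)
196--210.

\bibitem{eks}
T.~Ebenlendr, M.~Kr\v{c}\'al, J.~Sgall, Graph balancing: a special case of scheduling unrelated parallel
machines, Algorithmica 68 (2014) 62--80.

\bibitem{ipz}
R.~Impagliazzo, R.~Paturi, F.~Zane, Which problems have strongly exponential complexity?, J. Comput.
System Sci. 63~(4) (2001) 512--530.

\end{thebibliography}

\end{document}
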